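# A Short Proof of the Real-Variable Characterizations of Hardy Spaces on Spaces of Homogeneous Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a space of homogeneous type of upper dimension $\omega$, and let $\eta$ be the Hölder exponent of its Auscher–Hytönen splines and wavelets. He, Han, Li, Liu, Yang and Yuan proved that, for $p\in(\omega/(\omega+\eta),1]$, the Coifman–Weiss Hardy space on $X$ is characterized by the radial, non-tangential and grand maximal functions, by Littlewood–Paley functions and by wavelets. In this article, we give a short proof of all these characterizations, for the same exponents, kernels and distributions. One absorption argument replaces the Calderón reproducing formulae, and a recursion on spline coefficients replaces the Calderón–Zygmund decomposition.

*Mathematics Subject Classification.* Primary 42B30; Secondary 42B25, 30L99.

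*Key words and phrases.* Hardy space, space of homogeneous type, atom, maximal function, Littlewood–Paley function, spline, wavelet.

## 1 Introduction

Since the work of Fefferman and Stein [FS], the theory of Hardy spaces has rested on the equivalence of several descriptions of the same space. This article concerns these equivalences on spaces of homogeneous type.

Let $d$ be a quasi-metric on a set $X$. Thus $d$ is non-negative and symmetric, vanishes exactly on the diagonal, and satisfies $d(x,z)\le A_0[d(x,y)+d(y,z)]$. Let $\mu$ be a measure such that, for every ball $B=B(x,R):=\{y:d(x,y)<R\}$ and every $t\ge1$,
$$0<\mu(tB)\le Ct^\omega\mu(B)<\infty .$$
We keep the standing assumptions of [HHLLYY]: balls are open and form neighborhood bases, $\mu$ is Borel regular, points have measure zero, and $\mu(X)=\infty$.

For $p\in(0,1]$, put $\alpha:=1/p-1$. If $\alpha>0$, let $\mathcal L_\alpha$ be the space of functions $h$ with
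$$\|h\|_{\mathcal L_\alpha}:=\sup_{x\ne y}\frac{|h(x)-h(y)|}{\mu(B(x,d(x,y)))^\alpha}<\infty .$$
We also put $\mathcal L_0:=L^\infty$.

**Definition 1.1** ([CW]). Let $q\in(p,\infty]\cap[1,\infty]$. A *$(p,q)$-atom* is a function $a$ that vanishes outside a ball $B$ and satisfies $\|a\|_q\le\mu(B)^{1/q-1/p}$ and $\int a=0$. The space $H^{p,q}_{\rm cw}$ consists of the sums $\sum_i\lambda_ia_i$, where the $a_i$ are $(p,q)$-atoms and $\sum_i|\lambda_i|^p<\infty$. The sums are taken in $(\mathcal L_\alpha)'$ if $p<1$ and in $L^1$ if $p=1$. The quasi-norm is the infimum of $(\sum_i|\lambda_i|^p)^{1/p}$ over all representations.

Every such series converges, because an atom satisfies $\|a\|_1\le\mu(B)^{-\alpha}$ and hence
$$\Big|\int ah\Big|\le\|h\|_{\mathcal L_\alpha}.\tag{1.1}$$

Coifman and Weiss [CW, p. 642] asked how far a radial maximal characterization of this space depends on further geometric hypotheses. For Ahlfors-regular spaces, maximal characterizations were found by Macías and Segovia [MS] and Uchiyama [U]; see also [MMV]. Under reverse doubling they were found in [GLY2, YZ]. He, Han, Li, Liu, Yang and Yuan [HHLLYY] settled the general case. For $p\in(\omega/(\omega+\eta),1]$, they proved that
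$$\begin{aligned}\|f\|_{H^{p,q}_{\rm cw}}&\sim\|\mathcal M^+f\|_p\sim\|\mathcal M_\theta f\|_p\sim\|f^*\|_p\\&\sim\|\mathcal S_\theta f\|_p\sim\|g(f)\|_p\sim\|g^*_\lambda(f)\|_p\sim\|Wf\|_p .\end{aligned}\tag{1.2}$$
The first line involves the radial, non-tangential and grand maximal functions. The second involves three Littlewood–Paley functions and the wavelet square function.

Their proof uses the continuous, discrete and inhomogeneous Calderón reproducing formulae of the companion article [HLYY]. These are obtained by bounding Calderón–Zygmund operators on spaces of test functions and then inverting a perturbation of the identity. The atoms come from Whitney coverings and a Calderón–Zygmund decomposition of distributions. The recent monograph [ZAYYY], which obtains sharp exponents under reverse doubling, also builds on reproducing formulae.

In this article, we prove (1.2) without these tools. The precise statements are Proposition 2.5 and Theorems 4.1 and 5.1. They contain Theorems 3.5, 4.2, 4.16, 5.1, 5.9, 5.10 and 6.3 of the 2018 preprint of [HHLLYY]; its applications to sublinear operators are not discussed here. Two arguments account for the simplification.

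The first gives a pointwise estimate that serves for maximal functions and square functions alike. We take the supremum of $|\langle f,\varphi\rangle|$ over a family of test functions which the error terms map into a small multiple of itself. The family is bounded, so the supremum is finite for every distribution and the errors can be absorbed. No operator is inverted. Absorption arguments of this kind go back to [FS, ST, R]. The separation of near and distant scales is Coifman's idea (see [DJS]), and sampling at almost minimizing points is taken from [U, YZ, HHLLYY].

The second uses the refinement equation of the splines of Auscher and Hytönen [AH]. It makes the spline averages of $f$ behave like a martingale. The stopping-time proof of the martingale atomic decomposition (see [H]) then becomes a single recursion, which produces bounded atoms. Other constructions of atoms that avoid the Calderón–Zygmund decomposition are due to Calderón [C], Wilson [W1] and Dekel et al. [DKKP]; they rely on convolutions or on a functional calculus.

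The remaining steps are classical, and we include their proofs. The results used without proof are the existence of cubes, splines and wavelets (Lemma 2.3), the Hardy–Littlewood and Fefferman–Stein maximal inequalities, and Lebesgue's differentiation theorem.

The article is organized as follows. Section 2 sets up test functions, splines and kernels. Section 3 proves the pointwise estimate. Section 4 treats maximal functions, and Section 5 treats Littlewood–Paley functions and wavelets.

We end with some conventions. Throughout, we fix
$$p\in(\omega/(\omega+\eta),1],\qquad q\in(p,\infty]\cap[1,\infty],\qquad\beta,\gamma\in(\omega\alpha,\eta).$$
Integrals are taken with respect to $\mu$. We write $A\lesssim B$ for $A\le CB$, where $C$ does not depend on the functions, points or scales involved, and $A\sim B$ for $A\lesssim B\lesssim A$. We put $j\wedge m:=\min\{j,m\}$ and denote the uncentered Hardy–Littlewood maximal operator by $M$. Finally,
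$$V_R(x):=\mu(B(x,R)),\qquad V(x,y):=V_{d(x,y)}(x),\qquad\rho_k(x,y):=1+\delta^{-k}d(x,y),$$
where $\delta$ is the small parameter of Lemma 2.3. We use freely that
$$\rho_k(x,z)\le A_0\rho_k(x,y)\rho_k(y,z),\qquad V_{\delta^k}(x)\lesssim\rho_k(x,y)^\omega V_{\delta^k}(y),$$
that $V_R(x)+V(x,y)\sim V_{R+d(x,y)}(x)\sim V_{R+d(x,y)}(y)$, and that, by summation over annuli,
$$\frac1{V_{\delta^k}(x)}\int\rho_k(x,y)^{-\nu}|h(y)|\,d\mu(y)\lesssim Mh(x)\qquad(\nu>\omega).\tag{1.3}$$

## 2 Test functions, splines and kernels

In this section, we recall the objects that enter (1.2) and identify $H^{p,q}_{\rm cw}$ with a space of distributions.

### 2.1 Test functions

**Definition 2.1.** Given $x\in X$ and $R>0$, put
$$u(y):=\frac1{V_R(x)+V(x,y)}\Big[\frac R{R+d(x,y)}\Big]^\gamma .$$
The norm of $\varphi$ in $\mathcal G(x,R,\beta,\gamma)$ is the least $C$ such that $|\varphi|\le Cu$ and
$$|\varphi(y)-\varphi(z)|\le C\Big[\frac{d(y,z)}{R+d(x,y)}\Big]^\beta u(y)\quad\text{whenever}\quad d(y,z)\le\frac{R+d(x,y)}{2A_0}.$$
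Fix $x_0\in X$ and write $\mathcal G(\beta,\gamma):=\mathcal G(x_0,1,\beta,\gamma)$. Let $\mathcal G$ be the closure of $\mathcal G(\eta,\eta)$ in $\mathcal G(\beta,\gamma)$. Let $\mathring{\mathcal G}$ be the closure of the functions in $\mathcal G(\eta,\eta)$ with integral zero. The duals $\mathcal G'$ and $\mathring{\mathcal G}'$ carry the weak-$*$ topology.

In [HHLLYY], $\mathcal G$ and $\mathring{\mathcal G}$ are denoted by $\mathcal G_0^\eta(\beta,\gamma)$ and $\mathring{\mathcal G}_0^\eta(\beta,\gamma)$. Changing $x$ and $R$ gives an equivalent norm. For $y,z$ as in the definition, $R+d(x,y)\sim R+d(x,z)$, and so $u(y)\sim u(z)$.

**Lemma 2.2.**

(i) *A bounded sequence in $\mathcal G(\eta,\eta)$ that converges pointwise converges in $\mathcal G$.*

(ii) $\|\varphi\|_{\mathcal L_\alpha}\lesssim V_R(x)^{-1-\alpha}\|\varphi\|_{\mathcal G(x,R,\beta,\gamma)}$.

*Proof.* (i) The limit lies in $\mathcal G(\eta,\eta)$, so we may assume that $\varphi_n\to0$. Balls are totally bounded and the sequence is equicontinuous, so the convergence is uniform on balls. Take $(x,R)=(x_0,1)$ in Definition 2.1. Since $\gamma<\eta$, we have $\epsilon_n:=\sup|\varphi_n|/u\to0$. If $t:=d(y,z)/[1+d(x_0,y)]\le1/(2A_0)$, then
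$$|\varphi_n(y)-\varphi_n(z)|\lesssim\min\{\epsilon_n,t^\eta\}u(y)\le\epsilon_n^{1-\beta/\eta}t^\beta u(y).$$

(ii) Let $\varphi$ have norm $1$, and put $t:=\min\{1,d(y,z)/[R+d(x,y)]\}$. Then $|\varphi|\le1/V_R(x)$ and $|\varphi(y)-\varphi(z)|\lesssim t^\beta/V_R(x)$. By doubling, $t^\beta\le t^{\omega\alpha}\lesssim[V(y,z)/V_R(x)]^\alpha$. ∎

### 2.2 Splines and wavelets

The next lemma collects what we need from [HK, Theorem 2.2] and [AH, Theorems 3.1 and 7.1]. It defines the exponent $\eta\in(0,1)$.

**Lemma 2.3.** *Let $\delta\le1/(2A_0)$ be sufficiently small. There are constants $c_1,C_1>0$ and countable Borel partitions $\mathcal D_k$ of $X$, $k\in\mathbb Z$, into cubes $I$ with centers $z_I$, with the following properties.*

(i) *$\mathcal D_{k+1}$ refines $\mathcal D_k$, and $B(z_I,c_1\delta^k)\subset I\subset B(z_I,C_1\delta^k)$ for $I\in\mathcal D_k$.*

(ii) *There are splines $s_I$, $I\in\mathcal D_k$, with*
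$$\mathbf 1_{B(z_I,c_1\delta^k)}\le s_I\le\mathbf 1_{B(z_I,C_1\delta^k)},\qquad|s_I(y)-s_I(z)|\lesssim[\delta^{-k}d(y,z)]^\eta,$$
$$\sum_{I\in\mathcal D_k}s_I=1,\qquad s_I=\sum_{J\in\mathcal D_{k+1}}\pi_{IJ}s_J,\quad\text{where }\pi_{IJ}:=s_I(z_J).\tag{2.1}$$

(iii) *There are sets $\mathcal W_k\subset\mathcal D_k$ and a real orthonormal basis $\{\psi_I:I\in\mathcal W_k,\ k\in\mathbb Z\}$ of $L^2$ with $\int\psi_I=0$. For every $\nu>0$, $I\in\mathcal W_k$ and $0<d(y,z)\le\delta^k$,*
$$|\psi_I(y)|+\frac{|\psi_I(y)-\psi_I(z)|}{[\delta^{-k}d(y,z)]^\eta}\le C_\nu\,\mu(I)^{-1/2}\rho_k(z_I,y)^{-\nu}.$$

Cubes of different generations are regarded as different. By doubling, a ball of radius $K\delta^k$ meets the supports of at most $C_K$ splines of generation $k$. For a function or distribution $h$, put
$$h_I:=\frac{\langle h,s_I\rangle}{\int s_I},\qquad\Pi_nh:=\sum_{I\in\mathcal D_n}h_Is_I .$$
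Let $\mathcal C$ be the space of $\eta$-Hölder functions with bounded support, and let $\mathring{\mathcal C}$ consist of those with integral zero.

**Lemma 2.4.** *$\mathcal C$ is dense in $\mathcal G$, and $\mathring{\mathcal C}$ is dense in $\mathring{\mathcal G}$. If $\varphi\in\mathcal C$, then $\Pi_n\varphi\to\varphi$ in $\mathcal G$. If $h\in\mathcal L_\alpha$, then $\|\Pi_nh\|_{\mathcal L_\alpha}\lesssim\|h\|_{\mathcal L_\alpha}$ and $\Pi_nh\to h$ almost everywhere.*

*Proof.* For $n\ge0$, let $\zeta_n$ be the sum of the splines of generation $-n$ that do not vanish identically on $B(x_0,\delta^{-n})$. Then $\zeta_n=1$ on this ball, $\zeta_n=0$ outside a fixed dilate of it, and $|\zeta_n(y)-\zeta_n(z)|\lesssim[\delta^nd(y,z)]^\eta$.

Hence, for $\varphi\in\mathcal G(\eta,\eta)$, the functions $\zeta_n\varphi\in\mathcal C$ are bounded in $\mathcal G(\eta,\eta)$. They converge to $\varphi$ in $\mathcal G$ by Lemma 2.2(i). If $\int\varphi=0$, subtract $(\int\zeta_n\varphi)\zeta_0/\int\zeta_0$, which tends to $0$. This proves both density statements.

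Next let $o_n(y)$ be the supremum of $|h-h(y)|$ on $B(y,C\delta^n)$, with $C$ large. Then $|\Pi_nh-h|\le o_n$ and, if $d(y,z)\le\delta^n$,
$$|\Pi_nh(y)-\Pi_nh(z)|=\Big|\sum_{I\in\mathcal D_n}[h_I-h(y)][s_I(y)-s_I(z)]\Big|\lesssim[\delta^{-n}d(y,z)]^\eta o_n(y).$$
For pairs with $d(y,z)>\delta^n$, we use the first estimate at both points.

If $h\in\mathcal C$, then $o_n\lesssim\delta^{n\eta}$. So the $\Pi_nh$ are uniformly $\eta$-Hölder, are supported in a fixed ball and tend to $h$, and Lemma 2.2(i) applies.

If $\|h\|_{\mathcal L_\alpha}=1$ and $\alpha>0$, then $o_n(y)\lesssim V_{\delta^n}(y)^\alpha\to0$. The norm bound follows, since $[\delta^{-n}d(y,z)]^\eta V_{\delta^n}(y)^\alpha\lesssim V(y,z)^\alpha$ for $d(y,z)\le\delta^n$. If $\alpha=0$, the bound is obvious and convergence holds at Lebesgue points. ∎

Define $H^{p,q}_{\rm at}\subset\mathcal G'$ and $\mathring H^{p,q}_{\rm at}\subset\mathring{\mathcal G}'$ as in Definition 1.1, with sums taken in $\mathcal G'$ and $\mathring{\mathcal G}'$, respectively. A distribution with no atomic representation has infinite quasi-norm.

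**Proposition 2.5.** *Restriction to test functions maps $H^{p,q}_{\rm cw}$ bijectively and isometrically onto $H^{p,q}_{\rm at}$, and also onto $\mathring H^{p,q}_{\rm at}$.*

*Proof.* By (1.1) and Lemma 2.2(ii), every atomic series converges in all three senses. It therefore suffices to show that, if $F=\sum_i\lambda_ia_i\in H^{p,q}_{\rm cw}$ vanishes on $\mathring{\mathcal C}$, then it vanishes on $\mathcal L_\alpha$.

Suppose that $h_n\to h$ almost everywhere, boundedly on balls, and that $\sup_n\|h_n\|_{\mathcal L_\alpha}<\infty$. Then $\langle F,h_n\rangle\to\langle F,h\rangle$, by (1.1) and dominated convergence. Also, $\|\zeta_n\|_{\mathcal L_\alpha}\lesssim1$ by Lemma 2.2(ii), and $\int\zeta_n\to\infty$. Thus $F$ vanishes, in turn,

- on every $h\in\mathcal C$, by taking $h_n:=h-(\int h)\zeta_n/\int\zeta_n$;
- on every $h\in\mathcal L_\alpha$ with bounded support, by taking $h_n:=\Pi_nh$;
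- on every bounded $h\in\mathcal L_\alpha$, by taking $h_n:=\zeta_nh$;
- on every real $h\in\mathcal L_\alpha$, by truncating $h$ at $\pm n$. ∎

### 2.3 Kernels

**Definition 2.6.** A function $T$ on $X\times X$ is a *kernel of level $k$* if, for every $\nu>0$, the four quantities
$$|T(y,z)|,\qquad\frac{|T(y,z)-T(y,z')|}{[\delta^{-k}d(z,z')]^\eta},\qquad\frac{|T(y,z)-T(y',z)|}{[\delta^{-k}d(y,y')]^\eta},$$
$$\frac{|T(y,z)-T(y,z')-T(y',z)+T(y',z')|}{[\delta^{-k}d(y,y')]^\eta[\delta^{-k}d(z,z')]^\eta}$$
are at most $C_\nu V_{\delta^k}(y)^{-1}\rho_k(y,z)^{-\nu}$ whenever $d(y,y'),d(z,z')\in(0,\delta^k]$. We write
$$Tf(y):=\langle f,T(y,\cdot)\rangle,\qquad T^{\mathsf t}\varphi(z):=\int\varphi(y)T(y,z)\,d\mu(y).$$

From now on, $P_k$ and $Q_k$, $k\in\mathbb Z$, are any kernels of level $k$, with constants independent of $k$, such that
$$\int P_k(y,z)\,d\mu(y)=1,\qquad\int Q_k(y,z)\,d\mu(y)=0=\int Q_k(y,z)\,d\mu(z),$$
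and $\sum_kQ_kh=h$ in $L^2$ for every $h\in L^2$. Since exponential decay implies polynomial decay of every order, this includes every 1-exp-ATI $\{P_k\}$ and every exp-ATI $\{Q_k\}$ of [HHLLYY].

Put $L:=\omega+2$ and
$$E_m(x,y):=\frac{\rho_m(x,y)^{-L}}{V_{\delta^m}(x)}\lesssim\frac{\rho_m(x,y)^{-2}}{V_{\delta^m}(x)+V(x,y)}.\tag{2.2}$$
For $k\ge m$, let $\mathcal B_{k,m}(x)$ be the set of $\varphi$ such that, for all $y,z\in X$,
$$|\varphi(y)|\le E_m(x,y),\qquad|\varphi(y)-\varphi(z)|\le[\delta^{-k}d(y,z)]^\eta\,[E_m(x,y)+E_m(x,z)].$$
Such a function has width $\delta^m$ and is smooth at scale $\delta^k$. The second condition follows from the first when $d(y,z)\ge\delta^k$. We abbreviate $\mathcal B_{k,k}$ to $\mathcal B_k$, and a ring again indicates integral zero.

Directly from the definitions, $\mathcal B_k(y)\subset C_K\mathcal B_k(x)$ if $d(x,y)\le K\delta^k$. Moreover, for $T$ of level $k$ and $I$ of generation $k$,
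$$T(y,\cdot)\in C\mathcal B_k(y),\qquad\frac{s_I}{\int s_I}\in C\mathcal B_k(z_I),\qquad\frac{\psi_I}{\mu(I)^{1/2}}\in C\mathring{\mathcal B}_k(z_I).\tag{2.3}$$

**Lemma 2.7.** *If $0<\kappa\le\eta$, $m\le k\wedge l$ and $\varphi\in\mathcal B_{k,m}(x)$, then*
$$\|\varphi\|_{\mathcal G(x,\delta^l,\kappa,\kappa)}\lesssim\delta^{-(k+l-2m)\kappa}.$$
*In particular, $\mathcal B_{k,m}(x)$ is a bounded subset of $\mathcal G(\eta,\eta)$.*

*Proof.* If $d(y,z)\le[\delta^m+d(x,y)]/(2A_0)$, then $E_m(x,z)\sim E_m(x,y)$. Hence
$$|\varphi(y)-\varphi(z)|\lesssim[\delta^{-k}d(y,z)]^\kappa E_m(x,y)=\delta^{-(k-m)\kappa}\Big[\frac{d(y,z)}{\delta^m+d(x,y)}\Big]^\kappa\rho_m(x,y)^\kappa E_m(x,y).$$
With (2.2), this proves the case $l=m$. Decreasing the radius in Definition 2.1 from $\delta^m$ to $\delta^l$ multiplies the norm by at most $\delta^{-(l-m)\kappa}$. ∎

## 3 A pointwise estimate for distributions

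In this section, we control $\langle f,\varphi\rangle$ by the values of $P_kf$ or of $Q_kf$. Put $\kappa:=\max\{\beta,\gamma\}<\eta$, and fix $r\in(0,p)$ so close to $p$ that
$$\tau:=\kappa-\omega(1/r-1)>0.$$
Write
$$M_rh:=[M(|h|^r)]^{1/r},\qquad[h]_i:=\sum_{I\in\mathcal D_i}\Big(\inf_I|h|\Big)\mathbf 1_I,\qquad\mathcal M^+f:=\sup_{k\in\mathbb Z}|P_kf|.$$

**Proposition 3.1.** *For every sufficiently large $n\in\mathbb N$, there is a constant $C$ such that the following hold for all $x\in X$ and $l\in\mathbb Z$.*

(i) *If $f\in\mathcal G'$ and $\varphi\in\mathcal B_l(x)$, then $|\langle f,\varphi\rangle|\le CM_r(\mathcal M^+f)(x)$.*

(ii) *If $f\in\mathring{\mathcal G}'$ and $\varphi\in\mathring{\mathcal B}_l(x)$, then*
$$|\langle f,\varphi\rangle|\le C\sup_{j\in\mathbb Z}\delta^{|j-l|\tau}M_r([Q_jf]_{j+n})(x).$$

We need two elementary lemmas. The first is an almost orthogonality estimate.

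**Lemma 3.2.** *Let $T$ be a kernel of level $j$, and let $\varphi\in\mathcal B_{k,m}(x)$.*

(i) *If $j\ge m$, then $T^{\mathsf t}\varphi\in C\mathcal B_{j,m}(x)$. This uses only $|\varphi|\le E_m(x,\cdot)$ and the first two bounds of Definition 2.6.*

(ii) *If $j\ge k$ and $\int T(y,z)\,d\mu(y)=0$ for all $z$, then $T^{\mathsf t}\varphi\in C\delta^{(j-k)\eta}\mathcal B_{j,m}(x)$.*

(iii) *If $j\le m$ and $\int\varphi=0$, then $T^{\mathsf t}\varphi\in C\delta^{(m-j)\eta}\mathcal B_{j,j}(x)$.*

*Proof.* Fix $z$. Let $K(y)$ be either $T(y,z)$ or $[T(y,z)-T(y,z')]/[\delta^{-j}d(z,z')]^\eta$, where $0<d(z,z')\le\delta^j$. We must bound $|\int\varphi K|$ by the stated factor times $E_{j\wedge m}(x,z)$.

If $j\ge m$, then
$$E_m(x,y)\lesssim\rho_j(y,z)^LE_m(x,z),\qquad\int\rho_j(y,z)^{L+1}|K(y)|\,d\mu(y)\lesssim1.$$
This gives (i). In (ii) we may replace $\varphi(y)$ by $\varphi(y)-\varphi(z)$. Its modulus is at most $C\delta^{(j-k)\eta}\rho_j(y,z)^{L+\eta}E_m(x,z)$, so the same estimate applies.

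In (iii) we may replace $K(y)$ by $K(y)-K(x)$, and
$$|K(y)-K(x)|\lesssim[\delta^{-j}d(x,y)]^\eta E_j(x,z)+\mathbf 1_{\{d(x,y)>\delta^j\}}|K(y)|.$$
For the first term, use $\int E_m(x,y)d(x,y)^\eta\,d\mu(y)\lesssim\delta^{m\eta}$. For the second, doubling gives $E_m(x,y)\lesssim\delta^{2(m-j)}E_j(x,y)$ when $d(x,y)>\delta^j$, and $\int E_j(x,\cdot)|K|\lesssim E_j(x,z)$ as in (i). ∎

The second lemma is a form of an estimate of Frazier and Jawerth [FJ].

**Lemma 3.3.** *Let $i\ge m$, $t\ge r$ and $\nu>t\omega/r$. If $h\ge0$ is constant on each cube of $\mathcal D_i$, then*
$$\frac1{V_{\delta^m}(x)}\int\rho_m(x,y)^{-\nu}h(y)^t\,d\mu(y)\lesssim\delta^{-(i-m)\omega(t/r-1)}[M_rh(x)]^t.$$

*Proof.* Let $y\in I\in\mathcal D_i$. The ball $B(y,C\delta^m\rho_m(x,y))$ contains $I$ and $x$, and its measure is at most $C[\delta^{m-i}\rho_m(x,y)]^\omega\mu(I)$. Therefore
$$h(y)\lesssim[\delta^{m-i}\rho_m(x,y)]^{\omega/r}M_rh(x).$$
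Apply this to the factor $h^{t-r}$, and then apply (1.3) to $h^r$. ∎

*Proof of Proposition 3.1.* Fix $x$ and $l$. We prove both parts at once, with the following conventions.

- In case (i), $j$ ranges over $j\ge l$. Put $T_l:=P_l$ and $T_j:=P_j-P_{j-1}$ for $j>l$. Call $(k,m)$ *admissible* if $k\ge m=l$.
- In case (ii), $j$ ranges over $\mathbb Z$. Put $T_j:=Q_j$, call $(k,m)$ admissible if $m\le k\wedge l$, and read $\mathring{\mathcal B}$ for $\mathcal B$. All the functions produced below then have integral zero, because $\int Q_j(y,\cdot)=0$.

Define
$$\mathcal K_{k,m}:=\delta^{(k+l-2m)\kappa}\mathcal B_{k,m}(x),\qquad U:=\sup\{|\langle f,\varphi\rangle|:\varphi\in\mathcal K_{k,m},\ (k,m)\text{ admissible}\}.$$
By Lemma 2.7, these functions form a bounded set in $\mathcal G(x,\delta^l,\kappa,\kappa)$, and hence in $\mathcal G$. Thus $U<\infty$. We shall prove that
$$U\le CA,\qquad\text{where}\quad A:=\sup_j\delta^{|j-l|\tau}M_r([T_jf]_{j+n})(x).\tag{3.1}$$
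This suffices, since $\mathcal K_{l,l}=\mathcal B_l(x)$ and, in case (i), $|T_jf|\le2\mathcal M^+f$. Fix an admissible pair $(k,m)$ and $\varphi\in\mathcal K_{k,m}$.

*Step 1: distant scales.* Put $\sigma:=\min\{\kappa,\eta-\kappa\}>0$. Lemma 3.2 gives
$$T_j^{\mathsf t}\varphi\in\begin{cases}C\delta^{(j-k)(\eta-\kappa)}\mathcal K_{j,m},&j>k,\\C\delta^{(k-j)\kappa}\mathcal K_{j,m},&m\le j\le k,\\C\delta^{(k-m)\kappa+(m-j)(\eta-\kappa)}\mathcal K_{j,j},&j<m.\end{cases}$$
The last case occurs only in (ii). In every case, $T_j^{\mathsf t}\varphi\in C\delta^{|j-k|\sigma}\mathcal K_{j,j\wedge m}$ and $(j,j\wedge m)$ is admissible. So $\sum_jT_j^{\mathsf t}\varphi$ converges absolutely in $\mathcal G$.

Its sum is $\varphi$. In case (i), the partial sums are $P_j^{\mathsf t}\varphi$, and
$$P_j^{\mathsf t}\varphi(z)-\varphi(z)=\int[\varphi(y)-\varphi(z)]P_j(y,z)\,d\mu(y)\to0.$$
In case (ii), the series converges weakly in $L^2$ to $\varphi$, by duality. Consequently,
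$$\langle f,\varphi\rangle=\sum_j\langle f,T_j^{\mathsf t}\varphi\rangle,\qquad\sum_{|j-k|>N}|\langle f,T_j^{\mathsf t}\varphi\rangle|\le C\delta^{N\sigma}U\quad(N\in\mathbb N).\tag{3.2}$$

*Step 2: near scales.* Let $|j-k|\le N$, and let $n\ge N$ satisfy $2A_0C_1\delta^n\le1$. Choose any points $y_I\in I$, $I\in\mathcal D_{j+n}$. Put $\widetilde T(y,z):=T_j(y_I,z)$ for $y\in I$.

The last two bounds of Definition 2.6 show that $T_j-\widetilde T$ satisfies the first two, with an extra factor $C\delta^{n\eta}$. Also, $E_m\le C_NE_{j\wedge m}$, because $m-N\le j\wedge m\le m$. By Lemma 3.2(i),
$$(T_j-\widetilde T)^{\mathsf t}\varphi\in C_N\delta^{n\eta}\mathcal K_{j,j\wedge m}.$$
Next,
$$\widetilde T^{\mathsf t}\varphi=\sum_{I\in\mathcal D_{j+n}}\Big(\int_I\varphi\Big)T_j(y_I,\cdot).$$
The partial sums have the form $\widetilde T^{\mathsf t}(\varphi\mathbf 1_Y)$ with $Y\subset X$. They are bounded in $\mathcal G(\eta,\eta)$ by Lemmas 3.2(i) and 2.7. By Lemma 2.2(i), we may apply $f$ term by term. Choosing $y_I$ with $|T_jf(y_I)|\le\inf_I|T_jf|+\epsilon$ and letting $\epsilon\to0$, we obtain
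$$|\langle f,T_j^{\mathsf t}\varphi\rangle|\le\int|\varphi|\,[T_jf]_{j+n}+C_N\delta^{n\eta}U.$$
Now use Lemma 3.3 with $i=j+n$, $t=1$ and $\nu=L>\omega/r$. Since $(k-m)+(l-m)\ge|k-l|\ge|j-l|-N$, it gives
$$\int|\varphi|\,[T_jf]_{j+n}\le C_{N,n}\delta^{(k-m)\tau+(l-m)\kappa}M_r([T_jf]_{j+n})(x)\le C_{N,n}A.$$

*Step 3: absorption.* Summing over $j$ and taking the supremum over $\varphi$, we find that
$$U\le C_{N,n}A+(C\delta^{N\sigma}+C_N\delta^{n\eta})U.$$
The constants do not depend on $f$, $x$ or $l$. Fix $N$ with $C\delta^{N\sigma}\le1/4$. For all large $n$, also $C_N\delta^{n\eta}\le1/4$. Since $U<\infty$, this proves (3.1). ∎

## 4 Maximal function characterizations of atomic Hardy spaces

For $f\in\mathcal G'$ and $\theta>0$, the non-tangential and grand maximal functions are
$$\mathcal M_\theta f(x):=\sup_{k\in\mathbb Z}\ \sup_{y\in B(x,\theta\delta^k)}|P_kf(y)|,$$
$$f^*(x):=\sup\{|\langle f,\varphi\rangle|:\varphi\in\mathcal G,\ \|\varphi\|_{\mathcal G(x,R,\beta,\gamma)}\le1\text{ for some }R>0\}.$$
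The goal of this section is the first line of (1.2).

**Theorem 4.1.** *For every $\theta>0$ and every $f\in\mathcal G'$,*
$$\|f\|_{H^{p,q}_{\rm at}}\sim\|\mathcal M^+f\|_p\sim\|\mathcal M_\theta f\|_p\sim\|f^*\|_p .$$
*In particular, if one of these quantities is finite, then all are.*

### 4.1 Construction of the atoms

For $I\in\mathcal D_k$, put $B_I:=B(z_I,2A_0C_1\delta^k)$. Write $I\to J$ if $J\in\mathcal D_{k+1}$ and $\pi_{IJ}>0$. In that case $d(z_I,z_J)<C_1\delta^k$, and hence $B_J\subset B_I$. By (2.1), $\sum_I\pi_{IJ}=1$ for each $J$.

**Proposition 4.2.** *Let $f\in\mathcal G'$, and let $H\in L^p$ have a positive lower bound on each ball. Suppose that $|f_J|\le H$ on $B_I$ whenever $J=I$ or $I\to J$. Then $\|f\|_{H^{p,\infty}_{\rm at}}\lesssim\|H\|_p$.*

*Proof.* Put $\Omega_j:=\{H>2^j\}$, and let $j(I)$ be the largest integer $j$ with $B_I\subset\Omega_j$. It exists by the assumptions on $H$, and
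$$2^{j(I)}\le\|H\|_p\,\mu(B_I)^{-1/p}.\tag{4.1}$$
Since $B_I\not\subset\Omega_{j(I)+1}$, we have
$$j(J)\ge j(I)\quad\text{and}\quad|f_J|\le2^{j(I)+1}\qquad\text{if }J=I\text{ or }I\to J.\tag{4.2}$$

*Step 1: the recursion.* Fix $n\in\mathbb N$. Put $b_I:=0$ for cubes of generation at least $n$. For the generations $n-1,n-2,\dots$, define $b_I$ by
$$f_Is_I+b_I=\sum_J\pi_{IJ}\big(f_Js_J+\mathbf 1_{\{j(J)=j(I)\}}b_J\big).\tag{4.3}$$
In words, we keep refining $f_Is_I$ and stop along each branch when the label $j(\cdot)$ increases. We claim that
$$\int b_I=0,\qquad|f_Is_I+b_I|\le2^{j(I)+1}s_I.\tag{4.4}$$
In generation $n$ this follows from (4.2). Assume it for the generation following that of $I$. Integrating (4.3) gives $\int b_I=0$, because $\langle f,s_I\rangle=\sum_J\pi_{IJ}\langle f,s_J\rangle$.

If $I\to J$, the bracket in (4.3) has modulus at most $2^{j(I)+1}s_J$. This follows from the induction hypothesis if $j(J)=j(I)$, and from (4.2) otherwise. Summing with (2.1) proves (4.4).

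It follows from (4.2) and (4.4) that
$$a_I^n:=2^{-j(I)-2}\mu(B_I)^{-1/p}b_I$$
is a $(p,\infty)$-atom on $B_I$.

*Step 2: telescoping.* Put
$$t_J:=\sum_{I:\,j(I)<j(J)}\pi_{IJ}\in[0,1],\qquad\lambda_J:=t_J2^{j(J)+2}\mu(B_J)^{1/p}.$$
These numbers do not depend on $n$. Let $F_k:=\sum_{I\in\mathcal D_k}(f_Is_I+b_I)$, a locally finite sum. Summing (4.3) over $I\in\mathcal D_k$ gives
$$F_{k+1}-F_k=\sum_{J\in\mathcal D_{k+1}}t_Jb_J=\sum_{J\in\mathcal D_{k+1}}\lambda_Ja_J^n\qquad(k<n).$$
We have $F_n=\Pi_nf$. By (4.1) and (4.4), $|F_k(y)|\lesssim\|H\|_pV_{\delta^k}(y)^{-1/p}$, which tends to $0$ uniformly on balls as $k\to-\infty$. Thus, for $\varphi\in\mathcal C$,
$$\langle f,\Pi_n\varphi\rangle=\int(\Pi_nf)\varphi=\sum_J\lambda_J\int a_J^n\varphi.\tag{4.5}$$

*Step 3: the coefficients.* Let $\mathcal J_j:=\{J:j(J)=j,\ t_J>0\}$. Suppose that $J\in\mathcal J_j\cap\mathcal D_k$ and $s_J(y)>0$. There is $I\to J$ with $j(I)<j$. Then
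$$B(y,C_1\delta^k)\subset B_J\subset\Omega_j,\qquad y\in B_I\not\subset\Omega_j .$$
Hence $\delta^k\sim d(y,X\setminus\Omega_j)$. For a given $y$, this leaves boundedly many values of $k$, and so $\sum_{J\in\mathcal J_j}s_J\lesssim\mathbf 1_{\Omega_j}$. Since $\mu(B_J)\sim\int s_J$,
$$\sum_J\lambda_J^p\lesssim\sum_j2^{jp}\sum_{J\in\mathcal J_j}\int s_J\lesssim\sum_j2^{jp}\mu(\Omega_j)\lesssim\|H\|_p^p.$$

*Step 4: the limit.* Along a diagonal subsequence, each $a_J^n$ converges weakly in $L^2(B_J)$. The limit $a_J$ is a $(p,\infty)$-atom, since the atoms on $B_J$ form a closed convex set. By (1.1) and $\sum_J\lambda_J<\infty$, we may pass to the limit in (4.5). Lemma 2.4 then gives $f=\sum_J\lambda_Ja_J$ on $\mathcal C$. Both sides are continuous on $\mathcal G$, so they agree on $\mathcal G$. ∎

### 4.2 Proof of Theorem 4.1

By (2.3) and Lemma 2.7, $\mathcal M^+f\le\mathcal M_\theta f\lesssim f^*$.

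By (2.3) and Proposition 3.1(i), $|f_J|\le CM_r(\mathcal M^+f)$ on $B_I$ whenever $J=I$ or $I\to J$. If $\mathcal M^+f\in L^p$, apply Proposition 4.2 with
$$H:=CM_r(\mathcal M^+f)+\epsilon\rho_0(x_0,\cdot)^{-L}.$$
The last term is in $L^p$ because $Lp>\omega$. Letting $\epsilon\to0$ and using the boundedness of $M$ on $L^{p/r}$, we obtain
$$\|f\|_{H^{p,q}_{\rm at}}\le\|f\|_{H^{p,\infty}_{\rm at}}\lesssim\|\mathcal M^+f\|_p.$$

It remains to prove $\|f^*\|_p\lesssim\|f\|_{H^{p,q}_{\rm at}}$. Since $(\sum_i\lambda_ia_i)^*\le\sum_i|\lambda_i|a_i^*$, it suffices to show that $\|a^*\|_p\lesssim1$ for a $(p,q)$-atom $a$ on $B=B(z,R)$. The size condition on test functions gives $a^*\lesssim Ma$. Since $M$ is of weak type $(q,q)$ and $p<q$,
$$\int_{2A_0B}(Ma)^p\lesssim\mu(B)^{1-p/q}\|a\|_q^p\le1.$$
For $x\notin2A_0B$, write $\int a\varphi=\int a[\varphi-\varphi(z)]$. The regularity condition gives
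$$a^*(x)\lesssim\Big[\frac R{d(x,z)}\Big]^\beta\frac{\mu(B)^{-\alpha}}{V(x,z)}.\tag{4.6}$$
The integral of the $p$-th power of the right side over $\{d(x,z)\sim2^iR\}$ is at most
$$C2^{-i\beta p}\Big[\frac{\mu(2^iB)}{\mu(B)}\Big]^{1-p}\lesssim2^{-ip(\beta-\omega\alpha)}.$$
This is summable over $i\ge0$, and the theorem follows. ∎

In particular, by Proposition 2.5, none of the three atomic spaces depends on $q$.

## 5 Littlewood–Paley function and wavelet characterizations

For $f\in\mathring{\mathcal G}'$, define
$$g(f):=\Big(\sum_k|Q_kf|^2\Big)^{1/2},\qquad\mathcal S_\theta f(x):=\Big(\sum_k\frac1{V_{\theta\delta^k}(x)}\int_{B(x,\theta\delta^k)}|Q_kf|^2\Big)^{1/2},$$
$$g_\lambda^*(f)(x):=\Big(\sum_k\int\frac{|Q_kf(y)|^2\rho_k(x,y)^{-\lambda}}{V_{\delta^k}(x)+V_{\delta^k}(y)}\,d\mu(y)\Big)^{1/2},$$
$$Wf:=\Big(\sum_k\sum_{I\in\mathcal W_k}|\langle f,\psi_I\rangle|^2\frac{\mathbf 1_I}{\mu(I)}\Big)^{1/2}.$$
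The goal of this section is the second line of (1.2).

**Theorem 5.1.** *Let $\theta>0$ and $\lambda>2\omega/p$. For every $f\in\mathring{\mathcal G}'$,*
$$\|f\|_{\mathring H^{p,q}_{\rm at}}\sim\|g(f)\|_p\sim\|\mathcal S_\theta f\|_p\sim\|g_\lambda^*(f)\|_p\sim\|Wf\|_p .$$
*In particular, if one of these quantities is finite, then all are.*

This is the classical range of $\lambda$, and no novelty is claimed for it. It contains the range $\lambda>\omega(1+2/p)$ of the 2018 preprint of [HHLLYY].

### 5.1 Comparison of the square functions

We use the Fefferman–Stein inequality [GLY1, Theorem 1.2], which states that $M$ is bounded on $L^u(\ell^v)$ for $u,v\in(1,\infty)$. With $u=p/r$ and $v=2/r$, it reads
$$\Big\|\Big(\sum_k(M_rh_k)^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_k|h_k|^2\Big)^{1/2}\Big\|_p.\tag{5.1}$$
We compare all square functions with a variant of Wilson's intrinsic square function [W2]. For $x\in I\in\mathcal D_k$, put
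$$G_kf(x):=\sup\{|\langle f,\varphi\rangle|:\varphi\in\mathring{\mathcal B}_k(z_I)\},\qquad Gf:=\Big(\sum_k(G_kf)^2\Big)^{1/2}.$$
Note that $Gf$ does not depend on $\{Q_k\}$.

**Lemma 5.2.** *Under the assumptions of Theorem 5.1,*
$$\|Wf\|_p\lesssim\|Gf\|_p\sim\|g(f)\|_p\sim\|\mathcal S_\theta f\|_p\sim\|g_\lambda^*(f)\|_p .$$

*Proof.* By (2.3), $|Q_kf|\lesssim G_kf$ and $Wf+g(f)+\mathcal S_\theta f\lesssim Gf$. Take $r$ so close to $p$ that also $\lambda>2\omega/r$. Lemma 3.3, with $i=m=k$ and $t=2$, gives
$$g_\lambda^*(f)^2\lesssim\sum_k[M_r(G_kf)]^2.$$
Hence $\|g_\lambda^*(f)\|_p\lesssim\|Gf\|_p$ by (5.1).

Conversely, take $n$ as in Proposition 3.1, with $2A_0C_1\delta^n<\theta\wedge1$. Put
$$g_0:=\Big(\sum_k[Q_kf]_{k+n}^2\Big)^{1/2}.$$
Squaring Proposition 3.1(ii) and summing over $l$ gives $(Gf)^2\lesssim\sum_j[M_r([Q_jf]_{j+n})]^2$. So $\|Gf\|_p\lesssim\|g_0\|_p$ by (5.1).

Clearly $g_0\le g(f)$. The cube of $\mathcal D_{k+n}$ containing $x$ lies in $B(x,(\theta\wedge1)\delta^k)$ and has comparable measure. Hence also $g_0\lesssim\mathcal S_\theta f$ and $g_0\lesssim\mathcal S_1f\lesssim g_\lambda^*(f)$. ∎

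### 5.2 Wavelets and atoms

By Lemma 5.2, we are free to choose $\{Q_k\}$. For the rest of the article we take
$$Q_k(y,z):=\sum_{I\in\mathcal W_k}\psi_I(y)\psi_I(z).\tag{5.2}$$
These operators are mutually orthogonal projections whose sum is the identity. The kernel (5.2) and its partial sums have level $k$, with uniform constants. Indeed, by Lemma 2.3(iii), each quantity in Definition 2.6 is at most a constant times
$$\sum_{I\in\mathcal D_k}\frac{\rho_k(z_I,y)^{-\nu-2\omega-L}\rho_k(z_I,z)^{-\nu}}{\mu(I)}\lesssim\frac{\rho_k(y,z)^{-\nu}}{V_{\delta^k}(y)}\sum_{I\in\mathcal D_k}\mu(I)E_k(y,z_I)\lesssim\frac{\rho_k(y,z)^{-\nu}}{V_{\delta^k}(y)}.$$
The cancellation conditions follow by dominated convergence.

The next proof is the classical grouping of wavelets into molecules, followed by the splitting of molecules into atoms. See [Me, Chapter 5] and [CW] and, in the present setting, [HHL].

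**Lemma 5.3.** *For every $f\in\mathring{\mathcal G}'$, $\|f\|_{\mathring H^{p,2}_{\rm at}}\lesssim\|Wf\|_p$.*

*Proof.* Assume that $Wf\in L^p$, and put $c_I:=\langle f,\psi_I\rangle$. For $I\in\mathcal D_k$, let $w_I$ be the constant value on $I$ of
$$\Big(\sum_{i\le k}\sum_{J\in\mathcal W_i}|c_J|^2\frac{\mathbf 1_J}{\mu(J)}\Big)^{1/2}.$$
Then $w_I\le Wf$ on $I$. Hence $w_I\le\|Wf\|_p\mu(I)^{-1/p}$, and $w_I$ decreases to $0$ along the ancestors of any cube.

Let $\mathcal R_j$ be the set of cubes $R$ with $w_R>2^j$ whose parent $R'$ has $w_{R'}\le2^j$. These cubes are disjoint and lie in $\{Wf>2^j\}$, so
$$\sum_j\sum_{R\in\mathcal R_j}2^{jp}\mu(R)\lesssim\|Wf\|_p^p.\tag{5.3}$$
For $R\in\mathcal R_j$, let $\mathcal T=\mathcal T(j,R)$ consist of the wavelet cubes $I$ that equal or descend from $R$ and satisfy $2^j<w_I\le2^{j+1}$. Each $I$ with $c_I\ne0$ lies in exactly one such family. By the definition of $w_I$,
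$$\sum_{I\in\mathcal T}|c_I|^2\frac{\mathbf 1_I}{\mu(I)}\le4^{j+1}\mathbf 1_R.$$
Thus $b:=\sum_{I\in\mathcal T}c_I\psi_I$ satisfies $\|b\|_2\le2^{j+1}\mu(R)^{1/2}$, and $|c_I|\le2^{j+1}\mu(I)^{1/2}$ for $I\in\mathcal T$.

Let $R\in\mathcal D_m$ and $y\notin B_R$. Then $d(z_I,y)\sim d(z_R,y)$ for $I\in\mathcal T$. By (2.2) and (2.3),
$$\sum_{I\in\mathcal T}|c_I\psi_I(y)|\lesssim\sum_{k\ge m}\frac{2^j\mu(R)}{V(z_R,y)}\Big[\frac{\delta^k}{d(z_R,y)}\Big]^2\lesssim\frac{2^j\mu(R)}{V(z_R,y)}\Big[\frac{\delta^m}{d(z_R,y)}\Big]^2.$$
So the series for $b$ converges in $L^1$, and $\int b=0$.

For $i\ge0$, put $B^i:=2^iB_R$ and let $e_i$ be the mean of $b$ on $B^i$. Since $\int_{B^i}b=-\int_{X\setminus B^i}b$, the last estimate gives
$$|e_i|+\sup_{X\setminus B^i}|b|\lesssim2^{j-2i}\mu(R)/\mu(B^i).$$
Put $b^i:=(b-e_i)\mathbf 1_{B^i}$ and $b^{-1}:=0$. Then $b=\sum_{i\ge0}(b^i-b^{i-1})$ in $L^1$. The $i$-th term vanishes outside $B^i$, has integral zero, and has $L^2$ norm at most $C2^{j-2i}\mu(R)\mu(B^i)^{-1/2}$. It is therefore a $(p,2)$-atom times a coefficient of size at most
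$$C2^{j-2i}\mu(R)\mu(B^i)^\alpha\lesssim2^{j-i}\mu(R)^{1/p},$$
because $\omega\alpha<1$. By (5.3), the $p$-th powers of all these coefficients sum to at most $C\|Wf\|_p^p$.

It remains to show that this atomic series represents $f$. Let $\varphi\in\mathring{\mathcal C}$. The estimates for $b$ are unchanged if each $c_I$ is multiplied by a number of modulus $1$. Hence (1.1) gives
$$\sum_{I\in\mathcal T}\Big|c_I\int\psi_I\varphi\Big|\lesssim2^j\mu(R)^{1/p}\|\varphi\|_{\mathcal L_\alpha}.$$
By (5.3), the full series $\sum_Ic_I\int\psi_I\varphi$ converges absolutely. Grouping it by the families $\mathcal T$ gives the value of the atomic series at $\varphi$.

On the other hand, the series $Q_k^{\mathsf t}\varphi=\sum_{I\in\mathcal W_k}(\int\psi_I\varphi)\psi_I$ converges in $\mathring{\mathcal G}$. This follows from Lemmas 3.2(i), 2.7 and 2.2(i), applied to the partial sums of (5.2). Grouping by generations therefore gives $\sum_k\langle f,Q_k^{\mathsf t}\varphi\rangle$. By (3.2), this equals $\langle f,\varphi\rangle$, since $\varphi$ is a multiple of an element of $\mathring{\mathcal B}_0(x_0)$. The density of $\mathring{\mathcal C}$ completes the proof. ∎

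*Proof of Theorem 5.1.* By the last sentence of Section 4, we may take $q=2$. By Lemmas 5.2 and 5.3 and the sublinearity of $g$, it remains to show that $\|g(a)\|_p\lesssim1$ for a $(p,2)$-atom $a$ on $B=B(z,R)$, with $Q_k$ as in (5.2).

Orthogonality gives $\|g(a)\|_2=\|a\|_2$. Hence $\int_{2A_0B}g(a)^p\lesssim1$ by Hölder's inequality. For $x\notin2A_0B$ and $y\in B$, we have $E_k(x,y)\sim E_k(x,z)$. So $\int a=0$, (2.3) and (2.2) give
$$g(a)(x)\le\sum_k|Q_ka(x)|\lesssim\frac{\|a\|_1}{V(x,z)}\sum_k\Big(\frac R{\delta^k}\Big)^\eta\rho_k(x,z)^{-2}\lesssim\Big[\frac R{d(x,z)}\Big]^\eta\frac{\mu(B)^{-\alpha}}{V(x,z)}.$$
This is bounded by the right side of (4.6), whose $p$-th power was integrated there. The theorem follows, and with Proposition 2.5 and Theorem 4.1 it gives (1.2). ∎
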